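\documentclass[aps,twocolumn,prd,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vev}[1]{\left\langle #1\right\rangle}
\newcommand{\Dr}{{D\!\llap{/}}\,}
\newcommand{\mE}{m_{\rm E}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Pion and $\eta$-meson mass splitting above the two-flavour chiral
transition from first principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We calculate the difference between the screening masses of the
$\eta$-meson and the pion in hot QCD with two massless flavours. The 't~Hooft
determinant is matched to the dimensionally reduced theory, where it acts as a
contact interaction on a quark--antiquark bound state. At leading order we
obtain $m_\eta-m_\pi=K\,T S_I^5e^{-S_I}$, with $S_I=8\pi^2/g^2(\pi T)$ and an
explicit constant $K\approx4$. The relation between this splitting and the
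topological susceptibility is derived through relative order $g$. The anomalous
splitting of the tensor screening masses is smaller by the factor
$g/(8\sqrt3\,\pi)$. At every temperature above the transition, $m_\eta$ obeys
an exact upper bound in terms of the pion correlator and the topological
susceptibility.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The singlet axial current of QCD is not conserved, even for massless quarks.
This anomaly makes the pseudoscalar singlet meson heavy \cite{Witten,Veneziano},
and its effect on the quarks is summarised by the 't~Hooft determinant
\cite{tHooft}. With two flavours the singlet is called $\eta$, and the
determinant is a four-quark interaction. It can therefore separate the
$\eta$-meson from the pion even where chiral symmetry is restored. The size of
this effect matters for the order of the chiral transition \cite{PW}.

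Lattice simulations have not settled how fast the splitting closes, see
\cite{Ding} for a review. A strong reduction already near the crossover is
reported for two flavours in \cite{Brandt}. With $2+1$ flavours the axial
partners approach each other more slowly than the chiral partners
\cite{Bazavov}, and \cite{Aarts} find degeneracy only at $319(22)$~MeV.
Several studies use a pair of tensor channels as the probe of $U(1)_A$
\cite{JLQCD1,JLQCD2,Chiu}. How the quark zero modes enter these channels is
left open in \cite{Chiu}.

In the continuum, Heller and Mitter \cite{HM} estimated the splitting across
the crossover. They converted the renormalisation group scale dependence of the
't~Hooft determinant in quenched QCD into a temperature dependence by means of a
Polyakov-quark-meson model. The splitting remained large above the crossover,
and they named this conversion as one possible cause. Later functional
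calculations of the anomaly coupling, e.g.\ \cite{Fejos}, also rely on
effective models. Within QCD itself, the closest earlier work is by Dunne and
Kovner \cite{DK}. They summed chains of instantons and anti-instantons and found
a splitting proportional to $Te^{-S_I}$, with an undetermined coefficient taken
to be of order one. The $U(1)_A$-symmetric part of the screening masses is known
at order $g^2$ \cite{LV}, and their leading spin dependence at order $g^4$
\cite{Ce}.

In this work we derive the splitting from QCD in a controlled weak-coupling
expansion, with no model input. We determine the missing coefficient of
\cite{DK} and find that it grows as $S_I^5$. We also express the splitting
through the pion amplitude and the topological susceptibility, including the
first correction in $g$, and calculate the splitting in the tensor channels.
These results are asymptotic and do not give a numerical value at the crossover
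itself. For temperatures close to the transition we prove an inequality that
needs no expansion.

The paper has the following structure. Section~\ref{sec:corr} introduces the
screening correlators, the inequality and the dimensionally reduced theory. In
Section~\ref{sec:thooft} we derive the temperature dependence of the 't~Hooft
determinant and its correction by Debye screening. The resulting splittings and
their range of validity are discussed in Section~\ref{sec:results}, and
Section~\ref{sec:conclusion} concludes.

\section{Screening correlators}\label{sec:corr}

\subsection{Lagrangian}

We consider $SU(N)$ gauge theory at $\theta=0$ with the Euclidean Lagrangian
\begin{align}
 \mathcal L=\tfrac14F^a_{\mu\nu}F^a_{\mu\nu}+\bar q\,(\Dr+m)\,q\;,
\end{align}
where $q=(u,d)$ and $D_\mu=\partial_\mu-igA_\mu$. We write $\tau=x_0$,
$z=x_3$ and $\int_\perp=\int_0^{1/T}\dd\tau\int\dd x_1\dd x_2$. The screening
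mass $m_O$ is the decay rate of
$C_O(z)=\int_\perp\vev{O(x)O^\dagger(0)}$ at large $z$. The operators are
\begin{align}
 \pi=\bar u i\gamma_5d\;,\quad \delta=\bar ud\;,\quad
 \eta=\bar q i\gamma_5q/\sqrt2\;.
\end{align}
Throughout, $T$ lies above the chiral transition temperature $T_c$. We send the
volume to infinity, then $m$ to zero, and finally $z$ to infinity. Since $\eta$
and $\delta$ belong to one multiplet of the unbroken $SU(2)_L\times SU(2)_R$,
we have $C_\eta=C_\delta$.

Split the quark propagator $S=(\Dr+m)^{-1}$ into parts $S_e$ and $S_o$ that
commute and anticommute with $\gamma_5$. From
$S(0,x)=\gamma_5S(x,0)^\dagger\gamma_5$ one obtains
\begin{align}
 C_{\pi,\delta}(z)=\int_\perp\vev{\tr S_oS_o^\dagger\pm\tr S_eS_e^\dagger}\;,
 \label{eq:split}
\end{align}
with all propagators taken at $(x,0)$.

The difference $C_\pi-C_\eta$ is twice the correlator of the quark loop
$\tr\gamma_5S(x,x)$. By the index theorem this loop integrates to $Q/m$, where
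$Q$ is the topological charge. With the topological susceptibility $\chi_t$
this gives the familiar sum rule
\begin{align}
 \int_0^\infty\dd z\,(C_\pi-C_\eta)=\lim_{m\to0}\frac{\chi_t}{m^2}
 \equiv\hat\chi\;.\label{eq:sumrule}
\end{align}

\subsection{Exact bound}

The measure is positive for two degenerate flavours, so (\ref{eq:split}) implies
Weingarten's inequality $C_\eta=C_\delta\le C_\pi$ \cite{Weingarten}. Reflection
positivity in $z$ makes $C_\eta$ a positive superposition of exponentials with
rates of at least $m_\eta$. For $y>0$, therefore,
\begin{align}
 \int_y^\infty\dd z\,C_\eta(z)\le\frac{C_\eta(y)}{m_\eta}
 \le\frac{C_\pi(y)}{m_\eta}\;.
\end{align}
The integrand in (\ref{eq:sumrule}) is non-negative. Hence the left-hand side
is at least $I(y)-\hat\chi$, where $I(y)=\int_y^\infty\dd z\,C_\pi(z)$. We
conclude that
\begin{align}
 m_\pi\le m_\eta\le\frac{C_\pi(y)}{I(y)-\hat\chi}\label{eq:bound}
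\end{align}
for every $T>T_c$ and every $y$ with $I(y)>\hat\chi$. The lower bound is due to
Weingarten. Since $C_\pi(y)/I(y)\to m_\pi$ at large $y$, the upper bound
approaches it when $\hat\chi\to0$ at fixed $C_\pi$.

\subsection{Dimensional reduction}\label{sec:dimred}

At high temperature the hard scale $\pi T$, the soft scale $\mE$ and the
magnetic scale $g^2T$ are separated. We use
\begin{align}
 \mE^2=c\,g^2T^2\;,\quad c=\frac{2N+N_f}{6}\;,\quad
 \epsilon=\frac{\mE}{\pi T}\;,
\end{align}
and keep $N_f=2$ as a symbol where this is useful.

The free massless propagator is $S_0=-\gamma_\mu\partial_\mu D_F$, where $D_F$
is the antiperiodic scalar propagator. For $z\neq0$ the free correlator is
\begin{align}
 C_0(z)=2N\,\partial_z^2\int_\perp D_F^2
 \;\longrightarrow\;\frac{NT^2}{z}\,e^{-2\pi Tz}\;.\label{eq:free}
\end{align}
The last form holds at large $z$, where
$D_F\to T\cos(\pi T\tau)\,e^{-\pi Tr}/(2\pi r)$ with $r=|\vec x|$.

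Static gluons bind the lowest quark Matsubara modes in the transverse plane
\cite{LV,Ce}. The reduced mass is $\pi T/2$. With distances in units of $1/\mE$,
the ground state solves
\begin{align}
 -\varphi''-\frac{\varphi'}{r}+\xi\,[\ln r-K_0(r)]\,\varphi=E\varphi\;,
 \label{eq:schr}
\end{align}
where $\xi=(N^2-1)/(4Nc)$ and $\int_0^\infty\dd r\,r\varphi^2=1$. Corrections
to the wave function are of relative order $g$.

The correlator is proportional to the kernel of the Schr\"odinger evolution at
zero separation. The free kernel is $Te^{-2\pi Tz}/(4z)$, so (\ref{eq:free})
fixes the factor of proportionality to be $4NT$. The perturbative correlator
thus behaves as $C(z)\to Ze^{-Mz}$, with $M=2\pi T+O(g^2T)$ and
\begin{align}
 Z=\frac{2N}{\pi}\,T\mE^2\,\varphi(0)^2\,[1+O(g)]\;.\label{eq:Z}
\end{align}

There are four such ground states with isospin one and no angular momentum about
the $z$-axis. They are created by $\pi$, $\delta$ and the tensor operators
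\begin{align}
 T_t=\bar u\Sigma d\;,\quad X_t=\bar u\Sigma\gamma_5d\;,\quad
 \Sigma=i\gamma_3\gamma_0\;.
\end{align}
They carry the four different pairs of parities under $x_0\to-x_0$ and
$x_1\to-x_1$, and so cannot mix. Each is separated by a gap of order $g^2T$ from
other states with its quantum numbers. The pairs $(\pi,\delta)$ and $(T_t,X_t)$
are degenerate to all orders of perturbation theory.

For $N=N_f=3$, i.e.\ $\xi=4/9$, Eqs.~(5.11) and (5.12) of \cite{Ce} give
$\varphi(0)^2=0.926$. The two-flavour value, $\xi=1/2$, can be bracketed by a
standard Wronskian argument. Take two radial potentials with $U_1-U_2$
increasing, and their positive ground states $\varphi_1,\varphi_2$. The function
$W=r(\varphi_1'\varphi_2-\varphi_1\varphi_2')$ vanishes at $0$ and $\infty$. Its
derivative $r(U_1-U_2-E_1+E_2)\varphi_1\varphi_2$ changes sign once, from
negative to positive. Hence $W\le0$, the ratio $\varphi_1/\varphi_2$ decreases,
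and normalisation forces $\varphi_1(0)\ge\varphi_2(0)$.

In (\ref{eq:schr}) we have $U'=\xi h(r)/r$ with $h=1+rK_1(r)$, and
\begin{align}
 0\le-\frac{rh'}{h}\le r^2K_0(r)\le\sqrt{\frac\pi2}\,r^{3/2}e^{-r}<0.52\;.
\end{align}
Thus $t^{-0.52}h(r)\le h(tr)\le h(r)$ for $t\ge1$. The rescaled three-flavour
solution $t\varphi(tr)$ is normalised and belongs to $U'=\frac49t^2h(tr)/r$.
This force is weaker than the two-flavour one for $t^2=9/8$, and stronger for
$t^{1.48}=9/8$. It follows that
\begin{align}
 1.04\le\varphi(0)^2\le1.09\qquad(N=3,\ N_f=2)\;.\label{eq:phi}
\end{align}

\section{'t Hooft determinant}\label{sec:thooft}

At high temperature, topological charge is carried by a dilute gas of calorons
\cite{HS,GPY}. Their density per unit size $\rho$ is $m^2\nu(\rho,T)$ for each
sign of the charge. With $\lambda=\pi\rho T$ and $b=(11N-2N_f)/3$, the one-loop
result is \cite{tHooft,Bernard,GPY}
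\begin{align}
 \nu\,\dd\rho&=d_N(\pi T)^2S_I^{2N}e^{-S_I}\,\lambda^{b-3}e^{-f(\lambda)}
 \,\dd\lambda\;,\label{eq:nu}\\
 f(\lambda)&=2c\lambda^2+2(6+N-N_f)B(\lambda)\;.\nonumber
\end{align}
Here $S_I=8\pi^2/g^2(\pi T)$ in the $\overline{\rm MS}$ scheme, and
\cite{RS}
\begin{align}
 d_N=\frac{2e^{5/6}\,e^{-1.51137N+0.29175N_f}}{\pi^2(N-1)!\,(N-2)!}\;.
\end{align}
The function $B$ is called $A$ in \cite{GPY}, where it is parametrised as
\begin{align}
 B\approx-\tfrac1{12}\ln\Big(1+\frac{\lambda^2}{3}\Big)
 +\frac{0.01290}{(1+0.15858\,\lambda^{-3/2})^8}\;.\label{eq:fit}
\end{align}
All size integrals below converge and are dominated by $\lambda$ of order one.
Thus the caloron belongs to the hard scale.

\subsection{Caloron zero mode}

For a caloron at the origin, define
\begin{align}
 \Pi=1+\sum_{k\in\mathbb Z}\frac{\rho^2}{r^2+(\tau-k/T)^2}\;,\quad
 \Phi=4\pi^2\rho^2D_F\;.
\end{align}
The antiperiodic zero mode in singular gauge is \cite{Grossman,SS}
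\begin{align}
 \psi_0=\frac{\Pi^{1/2}}{\sqrt2\,\pi\rho}\,
 \gamma_\mu\partial_\mu\Big(\frac\Phi\Pi\Big)\zeta\;.\label{eq:zm}
\end{align}
The constant spinor $\zeta$ has unit norm and definite chirality. It is a singlet
of spin and of the embedded colour $SU(2)$.

Both $\Pi$ and $\Phi$ are harmonic away from the centre. Therefore
$\Box(\Phi^2/\Pi)=2\Pi\,[\partial_\mu(\Phi/\Pi)]^2$, and
\begin{align}
 |\psi_0|^2=\frac{1}{4\pi^2\rho^2}\,\Box\,\frac{\Phi^2}{\Pi}\;.
 \label{eq:density}
\end{align}
Near the centre $\Phi^2/\Pi\simeq\rho^2/x^2$, so Gauss' theorem confirms
$\int|\psi_0|^2=1$.

At large distances $\Pi\to1+\pi\rho^2T/r$, and (\ref{eq:zm}) becomes
\begin{align}
 \psi_0(x)\to-2\sqrt2\,\pi\rho\;S_0(x)\,\zeta\;.\label{eq:tail}
\end{align}
The residue at the quark pole is thus the same as in the vacuum, for every
$\rho T$. For the profile $w(z)=\int_\perp|\psi_0|^2$, comparison of
(\ref{eq:density}) with (\ref{eq:free}) gives
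\begin{align}
 w(z)=\kappa\,C_0(z)\Big[1-\frac{\pi\rho^2T}{|z|}+O(z^{-2})\Big]\;,
 \label{eq:w}
\end{align}
where $\kappa=2\pi^2\rho^2/N$.

\subsection{Temperature dependence of the 't Hooft determinant}
\label{sec:LO}

For $|Q|=1$ the quark determinant is proportional to $m^2$, and
$S_e(x,y)=\psi_0(x)\psi_0^\dagger(y)/m+O(m)$. Only the second term of
(\ref{eq:split}) survives in this sector as $m\to0$. To first order in $\nu$,
the sum $C_\pi+C_\delta$ is unchanged, while
\begin{align}
 C_\pi-C_\delta=4\int\!\dd\rho\,\nu\int\!\dd z_0\,
 \vev{w(z-z_0)\,w(-z_0)}\;.\label{eq:conv}
\end{align}
The prefactor includes anti-calorons. The bracket averages over colour
orientations and over the static gauge fields.

For free quarks, (\ref{eq:w}) and (\ref{eq:free}) turn (\ref{eq:conv}) into
$C_0(z)$ times a term that grows as $\ln z$. A mass shift would require a term
linear in $z$. At first order in $\nu$ it therefore appears only when the quarks
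are bound.

According to (\ref{eq:tail}), the caloron acts on the near-shell quark modes as
a point source. In a soft background, $S_0$ is replaced by the massless
propagator $S$ in that background, so
\begin{align}
 |\psi_0|^2\to8\pi^2\rho^2\,\zeta^\dagger S^\dagger S\,\zeta\;.
\end{align}
Soft gluons that attach to the caloron, or connect its two sides, contribute at
relative order $g$, as shown in Section~\ref{sec:NLO}. Without them the two
factors in (\ref{eq:conv}) are averaged separately.

The average of $S^\dagger S$ is proportional to the unit matrix in colour, and
the colour trace of $\zeta\zeta^\dagger$ is half a chiral projector. By parity,
each chirality contributes half of $\tr S^\dagger S$. Hence
\begin{align}
 \vev{w(z)}\to\frac{8\pi^2\rho^2}{2N}\,\frac{C(z)}2=\kappa\,C(z)\;,
\end{align}
where $C$ is the full perturbative correlator, including the binding.

For $0<z_0<z$ and away from the end points, the integrand of (\ref{eq:conv}) is
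now $\kappa^2Z^2e^{-Mz}$, independent of $z_0$. We obtain
\begin{align}
 C_\pi-C_\delta&=2\Delta(T)\,Z^2\,[z+O(z^0)]\,e^{-Mz}\;,\label{eq:secular}\\
 \Delta(T)&=2\int\!\dd\rho\,\nu\kappa^2
 =\frac{8}{N^2T^4}\int\!\dd\rho\,\nu\lambda^4\;.\label{eq:Delta}
\end{align}
This is the effect of a local interaction
$-\Delta(T)(\pi^\dagger\pi-\delta^\dagger\delta)$. It has the form of the
vacuum 't~Hooft vertex \cite{tHooft,SVZ} in these channels, with a thermal
coupling.

The interaction is exponentially small compared with the level spacing $g^2T$,
so first-order perturbation theory for the energy levels applies. The term
linear in $z$ is then the expansion of $Z(e^{-m_\pi z}-e^{-m_\eta z})$, and
\begin{align}
 m_\pi=M-\Delta(T)Z\;,\qquad m_\eta=M+\Delta(T)Z\;.\label{eq:masses}
\end{align}
The higher powers of $z$ in this expansion correspond to the instanton chains
of \cite{DK}.

\subsection{Debye screening of the 't Hooft determinant}\label{sec:NLO}

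Soft fields scale as $A_\mu\sim g^{1/2}T$ and $\partial\sim gT$. A correction of
relative order $g$ arises from the contraction of two couplings of order
$g^{1/2}$, or from the tadpole of a coupling of order $g$. We use
\begin{align}
 \vev{A_0^a(x)A_0^b(0)}=\delta^{ab}\,T\,G(r)\;,\quad
 G=\frac{e^{-\mE r}}{4\pi r}\;.
\end{align}
Power divergences belong to the hard scale and are already contained in
(\ref{eq:nu}) and (\ref{eq:tail}). They are dropped by dimensional
regularisation, in which $G(0)=-\mE/(4\pi)$ and $\nabla^2G(0)=\mE^2G(0)$.

The first coupling of order $g^{1/2}$ comes from the quark lines. Over a
distance $1/\mE$ the quarks spread transversely by $(T\mE)^{-1/2}\ll1/\mE$, so
they see the soft field on the $z$-axis. The mode with frequency $s\pi T$,
$s=\pm1$, obeys
\begin{align}
 D_3\psi=-\Sigma\,(s\pi T-gA_0)\,\psi\;.
\end{align}
On the side $\pm z>0$, the decaying solution has $\Sigma=\pm s$. To first order
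in the field its density acquires the colour matrix $1+2sg\,a_\pm$, where
\begin{align}
 a_+=\int_0^\infty\!\dd z\,A_0\;,\qquad a_-=\int_{-\infty}^0\!\dd z\,A_0\;.
\end{align}
The field $A_3$ only rotates the colour and drops out of the density.

For this mode $S_0\propto\gamma_3(1\mp s\Sigma)$. Since $\zeta$ is a
spin--colour singlet, the emitted quark has the colour density matrix
\begin{align}
 P_s^\pm=\tr_{\rm spin}\big[(1\mp s\Sigma)\zeta\zeta^\dagger\big]
 =\tfrac12\big(1_2\pm s\,n\,\tau^3\big)\;.
\end{align}
Here $1_2$ and $\tau^3$ act in the embedded $SU(2)$, and $n=\pm1$ depends on the
chirality of $\zeta$. The integral over $\tau$ removes the interference of
$s=\pm1$. The profile $w$ on the side $\pm z>0$ is therefore multiplied by
\begin{align}
 \tfrac12\sum_s\tr\big[P_s^\pm(1+2sg\,a_\pm)\big]=1+Y_\pm\;,
 \label{eq:line}
\end{align}
with $Y_\pm=\pm n g\,a_\pm^3$ and $a_\pm=a^a_\pm T^a$.

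The second coupling is the dipole moment of the caloron \cite{CDG}. Up to a
sign, its far field is $gA_0^a=\partial_a\ln\Pi$. For
$gA_0^a=-n\,\partial_a(\pi\rho^2T/r)$, the factor (\ref{eq:line}), integrated up
to $z$, reproduces the term $-\pi\rho^2T/|z|$ of (\ref{eq:w}) on both sides.
This fixes the sign, and checks the normalisation of (\ref{eq:line}) against the
exact zero mode. The far field is generated by a factor $e^{Y_0}$ in the weight,
with
\begin{align}
 Y_0=n\,\frac{4\pi^2\rho^2}{g}\sum_{a=1}^3\partial_aA_0^a(0)\;.
\end{align}

The contractions in $\vev{e^{Y_0}(1+Y_+)(1+Y_-)}$ are
\begin{align}
 \tfrac12\vev{Y_0^2}&=-\frac{8\pi^4\rho^4T}{g^2}\,\nabla^2G(0)
 =2c\,\epsilon\lambda^4\;,\label{eq:YY0}\\
 \vev{Y_0Y_\pm}&=4\pi^2\rho^2T\,G(0)=-\epsilon\lambda^2\;,\\
 \vev{Y_+Y_-}&=-g^2T\int_0^\infty\!\dd z\,z\,G(z)=-\frac{\epsilon}{4c}\;.
 \label{eq:YY}
\end{align}
Contractions within one side are not listed. By the argument of
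Section~\ref{sec:LO} they are the same as for a local meson operator, and so
they are part of $Z$ and $M$.

No other term contributes at order $g$. The magnetic dipole coupling is of order
$g^{1/2}$, but its self-contraction is scaleless and it has no contraction with
$Y_\pm$. A coupling $\rho^2A_0^2$ would have a tadpole of order $g$. It is
absent, as is a term linear in $A_0$, because self-dual calorons with the same
action exist for every constant $A_0$ \cite{KvB,LL}. The commutator terms in the
dipole coupling are of order $g$ but have no tadpole. The same holds for the
coupling of the quarks to transverse gauge fields. Spin couplings and higher
multipoles are smaller still.

At the magnetic scale, the colour-singlet pair couples only through its size
$1/\mE$. The amplitude for this over a distance $1/(g^2T)$ is of order $g$ on
each side, which gives $g^2$. Hard loops also contribute at order $g^2$.

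We conclude that (\ref{eq:masses}) holds through relative order $g$ if $Z$ is
the full amplitude and
\begin{align}
 \Delta(T)=\frac{8}{N^2T^4}\int\!\dd\rho\,\nu\lambda^4
 \Big[1+\epsilon\Big(2c\lambda^4-2\lambda^2-\frac1{4c}\Big)\Big]\;.
 \label{eq:DeltaNLO}
\end{align}
The topological susceptibility has no external quark lines and receives only
(\ref{eq:YY0}),
\begin{align}
 \hat\chi=2\int\!\dd\rho\,\nu\,\big[1+2c\,\epsilon\lambda^4\big]\;.
 \label{eq:chiNLO}
\end{align}
Soft corrections of this type have been considered for a scalar matter field in
\cite{BodekerNielsen}. The omitted terms in (\ref{eq:DeltaNLO}) and
(\ref{eq:chiNLO}) are of relative order $g^2$, up to logarithms.

\subsection{Tensor channels}

Choose the overall signs of the tensor correlators such that their perturbative
parts are positive. The analogue of (\ref{eq:split}) is then
\begin{align}
 C_{T_t,X_t}=\int_\perp\vev{-\tr\Sigma S_o\Sigma S_o^\dagger
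 \pm\tr\Sigma S_e\Sigma S_e^\dagger}\;.
\end{align}
The first term has the amplitude (\ref{eq:Z}) at leading order, because $\Sigma$
anticommutes with $\gamma_0$ and $\gamma_3$. The difference $C_{X_t}-C_{T_t}$ is
given by (\ref{eq:conv}) with $ww$ replaced by $-w_\Sigma w_\Sigma$, where
$w_\Sigma=\int_\perp\psi_0^\dagger\Sigma\psi_0$.

For the classical zero mode $w_\Sigma=0$. Indeed,
$\psi_0\propto v_\mu\gamma_\mu\zeta$ with a real vector $v$, so summing over
colour leaves the chiral trace of $\Sigma$, which vanishes. Gluon exchange within
one side does not change this, since $T_t$ and $X_t$ do not mix with $\pi$ and
$\delta$.

In a soft field we insert the eigenvalue $\Sigma=\pm s$ into (\ref{eq:line}),
\begin{align}
 \frac{w_\Sigma}{\kappa C}
 =\pm\tfrac12\sum_ss\,\tr\big[P_s^\pm(1+2sg\,a_\pm)\big]
 =\pm g\tr(1_2a_\pm)\;.
\end{align}
This colour direction has no contraction with $Y_0$. The exchange between the
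two sides involves the same integral as (\ref{eq:YY}), together with the colour
factor $\sum_a(\tr1_2T^a)^2=1-2/N$. Hence
\begin{align}
 -\vev{w_\Sigma w_\Sigma}=\Big(1-\frac2N\Big)\frac{\epsilon}{4c}\,\vev{ww}
 \label{eq:wSigma}
\end{align}
at leading order, for every $\rho$.

\section{$\eta$- and $\pi$-meson mass splitting at high temperature}
\label{sec:results}

Inserting (\ref{eq:Z}), (\ref{eq:nu}) and (\ref{eq:Delta}) into
(\ref{eq:masses}) gives our main result,
\begin{align}
 m_\eta-m_\pi=K\,T\,S_I^{2N-1}e^{-S_I}\,[1+O(g)]\;,\label{eq:main}
\end{align}
with
\begin{align}
 K=\frac{256\pi^3c}{N}\,d_N\,\varphi(0)^2
 \int_0^\infty\!\dd\lambda\,\lambda^{b+1}e^{-f(\lambda)}\;.\label{eq:K}
\end{align}
The pion is lowered and the $\eta$-meson is raised by the same amount. Of the
powers of $S_I$, $2N$ come from the collective coordinates of the caloron. One
is removed by the wave function at the origin, which is proportional to $g$.

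For $N=3$, two-loop running gives
$e^{-S_I}\propto(\Lambda/T)^{29/3}\,[\ln(T/\Lambda)]^{-115/29}$, and thus
\begin{align}
 \frac{m_\eta-m_\pi}{T}\propto\Big(\frac\Lambda T\Big)^{29/3}
 \Big(\ln\frac T\Lambda\Big)^{30/29}\;.
\end{align}
The power of $T$ agrees with \cite{DK}. The coefficient and the logarithm were
not determined there. A strange quark with $m_s\ll T$ is included by setting
$N_f=3$ in $b$, $c$, $d_N$ and $f$, and multiplying $\nu$ by $m_s\rho$.

The size integrals are easily estimated for $N=3$ and $N_f=2$. With
$k=(p+1)/2$, the integral $\int\dd\lambda\,\lambda^pe^{-f}$ equals
$\frac12\Gamma(k)(3/8)^k$ times an average of $e^{-14B}$. According to
(\ref{eq:fit}) this factor is almost linear in $\lambda^2$, so we evaluate it at
the mean $\lambda^2=3k/8$. The integral in (\ref{eq:K}) is then
$0.148\times1.73\approx0.26$. With $d_3=4.49\times10^{-3}$ and (\ref{eq:phi})
we find $K\approx4$. We quote one digit, because \cite{BN} finds errors of order
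$10\%$ from the fit (\ref{eq:fit}), and proposes a scheme conversion that changes
$d_N$ by several per cent.

The normalisation of the caloron density cancels between (\ref{eq:DeltaNLO}) and
(\ref{eq:chiNLO}). Let $\lambda_j$ be the mean of $\lambda^j$ with the weight
$\lambda^{b-3}e^{-f(\lambda)}$. Then
\begin{align}
 m_\eta-m_\pi=\frac{8Z\hat\chi}{N^2T^4}\Big[\lambda_4
 &+\epsilon\Big(2c\,(\lambda_8-\lambda_4^2)\nonumber\\
 &\qquad-2\lambda_6-\frac{\lambda_4}{4c}\Big)\Big]\;,\label{eq:ratio}
\end{align}
up to relative order $g^2$ and logarithms. The amplitude $Z$ of the pion
correlator and $\hat\chi$ are measurable and are renormalised at the scale
$\pi T$. The same estimate as above gives $\lambda_4\approx3.07$,
$\lambda_6\approx7.2$ and $\lambda_8\approx19.9$, so
\begin{align}
 m_\eta-m_\pi\approx2.7\,\frac{Z\hat\chi}{T^4}\,(1+1.5\,g)\;.
 \label{eq:rationum}
\end{align}

For the tensor channels, (\ref{eq:wSigma}) yields
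\begin{align}
 \frac{m_{T_t}-m_{X_t}}{m_\eta-m_\pi}
 =\Big(1-\frac2N\Big)\frac{g^2T}{4\pi\mE}
 =\frac{g}{8\sqrt3\,\pi}\label{eq:tensor}
\end{align}
at leading order. The last form is for $N=3$ and $N_f=2$, and equals $0.023\,g$.
This ratio depends neither on the density of calorons nor on their size
distribution. At weak coupling the tensor screening masses are thus far less
sensitive to the anomaly than the scalar and pseudoscalar ones. Their degeneracy
within a given error is a much weaker test of $U(1)_A$ restoration.

Equation (\ref{eq:masses}) has the same structure as the model relation of
\cite{HM}. For a small 't~Hooft coupling $\Delta$, the latter reduces to
$m_\eta-m_\pi=2\Delta\,m_\pi^3/h^2$, with a Yukawa coupling $h$. In QCD the
role of $m_\pi^3/h^2$ is played by the amplitude (\ref{eq:Z}), and the
temperature dependence of the coupling is given by (\ref{eq:DeltaNLO}). No map
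from a renormalisation group scale is needed.

Two limitations should be kept in mind. First, (\ref{eq:main}), (\ref{eq:ratio})
and (\ref{eq:tensor}) are weak-coupling results, derived with the usual
semiclassical and effective-theory power counting. The large correction in
(\ref{eq:rationum}) shows that the expansion is not quantitatively reliable at a
few times $T_c$. There, only (\ref{eq:bound}) is exact. It requires any large
splitting, such as that of \cite{HM}, to be accompanied in the chiral limit by
$\hat\chi\ge I(y)-C_\pi(y)/m_\eta$ for all $y$. Second, the chiral limit matters.
For $m\ne0$ there are perturbative contributions to $m_\delta-m_\pi$, and the
$\eta$-channel couples to gluonic states \cite{LV}. At very high temperature
these states are lighter than $2\pi T$ and govern the longest distances. Our
result then describes the anomalous shift of the quark--antiquark state.

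\section{Summary and Conclusion}\label{sec:conclusion}

We have calculated the splitting between the $\eta$-meson and pion screening
masses in hot two-flavour QCD. It is twice the product of the thermal 't~Hooft
coupling and the amplitude of the quark--antiquark bound state. Both factors are
calculable, which leads to (\ref{eq:main}). The splitting is strictly positive
at high temperature, and its asymptotic form is now known including the
coefficient.

Debye screening corrects the 't~Hooft coupling at relative order $g$. This gives
the relation (\ref{eq:ratio}) to the topological susceptibility. The same effect
produces the leading splitting (\ref{eq:tensor}) of the tensor channels, where
the classical zero mode does not contribute. Down to the transition, the
$\eta$-meson mass is restricted by the exact bound (\ref{eq:bound}).

A quantitative determination at the crossover remains a non-perturbative problem.
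It would be useful to measure the scalar and tensor splittings on the same
lattice ensembles, as a test of (\ref{eq:tensor}). Equation (\ref{eq:DeltaNLO})
can also serve as the high-temperature boundary condition for the 't~Hooft
coupling in functional calculations.

\end{document}
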